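# Finite-sample selective inference for the problem of regions via multiscale bootstrap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multiscale bootstrap tests whether a normal mean lies in a region by counting how often replicates of several variances $\sigma^2$ fall in that region. Its theory is asymptotic and requires smooth or nearly flat boundaries, whereas clustering and tree selection produce high-dimensional cones. We obtain a finite-sample guarantee by extrapolating the normalized bootstrap $z$-value linearly in $\sqrt{1+\sigma^2}$ instead of $\sigma^2$. The resulting $p$-value is valid in every dimension whenever the region is star-shaped about the mean. Conditionally on selection, it is valid for all convex and concave regions and, after doubling, at the vertex of any cone. Applied piece by piece, it is selectively valid at every null point of any finite union of convex regions. In contrast, the approximately unbiased tests have size one over convex cones. A converse shows that the new curvature correction cannot be reduced. The proof rests on a sharp determinant inequality for the bootstrap probability of an arbitrary set.

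## 1. Introduction

A hypothesis suggested by the data should be tested conditionally on having been suggested. Exact tests of this kind are available when the hypothesis is linear and the selection event can be written down (Fithian, Sun and Taylor, 2014; Lee et al., 2016). When the selection can only be rerun, resampling gives asymptotic corrections of a regular test (Liu, Markovic-Voronov and Taylor, 2022; Gunsilius, Van Dijcke and Wüthrich, 2026).

In hierarchical clustering and phylogenetics, the hypothesis itself is defined through an algorithm. It states, for example, that an observed cluster would be absent from the dendrogram of the population. What is easy to compute is its *bootstrap probability* (Felsenstein, 1985). Turning this number into a $p$-value is the *problem of regions* of Efron and Tibshirani (1998). The *multiscale bootstrap* of Shimodaira (2002, 2004) does so by varying the size of the replicates and extrapolating to a negative variance. Terada and Shimodaira (2017) extended it to selective inference, and their method has been applied to trees and to variable selection (Shimodaira and Terada, 2019; Terada and Shimodaira, 2023).

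The guarantees for these methods are expansions about a flat boundary. They reach high order for smooth surfaces (Shimodaira, 2014), and they treat corners by letting the corner flatten (Shimodaira, 2008). The regions of interest, however, are unions of polyhedral cones, whose corners persist at every sample size. Exact unbiasedness is then unattainable in general (Lehmann, 1952), so the basic question is whether the type-I error can be controlled at all. Finite-sample tests can be built from projections onto convex sets (Taylor, Loftus and Tibshirani, 2016; Cox and Shi, 2023), but they need an explicit description of the set. To our knowledge, no such guarantee for convex hypotheses has been obtained from bootstrap probabilities alone. In this paper we obtain one, with no smoothness assumption and no dependence on the dimension or the selection probability.

Section 2 describes the method and states the main theorem. Section 3 compares it numerically with existing $p$-values. Section 4 develops the finite-sample theory, including a new inequality that bounds a Jacobian determinant by the slope of the multiscale bootstrap curve. Section 5 shows that the existing $p$-values have size one and that our extrapolation cannot be improved. The finite-sample statements concern the normal model, and the $p$-value is conservative. These limitations are discussed in Section 6. The longer proofs are in the Supplementary Material.

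## 2. Computing $p$-values via multiscale bootstrap

### 2.1. Problem setting

Let $Y\sim N_d(\mu,I)$. A *region* is a Borel set $H\subset\mathbb R^d$ such that both $H$ and $H^c$ have positive volume. The null hypothesis $\mu\in H$ is tested when $Y$ falls in the selective region $S=H^c$. Other choices of $S$ are treated in Section 4.4.

We call $H$ *concave* if $H^c$ is convex. It is *star-shaped about* $\mu$ if $\mu+r(x-\mu)\in H$ for all $x\in H$ and $0<r\le1$. If this holds for all $r>0$, then $H$ is a *cone with vertex* $\mu$. Cones need not be convex.

Write $\phi$ and $\Phi$ for the standard normal density and distribution function, and put $\bar\Phi=1-\Phi$ and $h=\phi/\bar\Phi$. With $Z\sim N_d(0,I)$, the bootstrap probability and the normalized bootstrap $z$-value are
$$
\alpha_{\sigma^2}(H|y)=P(y+\sigma Z\in H),\qquad \psi_{\sigma^2}(H|y)=\sigma\bar\Phi^{-1}(\alpha_{\sigma^2}(H|y)).
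$$
For a sample of size $n$, the scale $\sigma^2$ corresponds to replicates of size $n'=n/\sigma^2$. We write $\eta(H|y)$ for the signed distance from $y$ to $\partial H$, positive outside $H$.

### 2.2. Approximately unbiased $p$-values

For a smooth boundary, $\psi_{\sigma^2}\approx t+\gamma\sigma^2$, where $t=\eta(H|y)$ and $\gamma$ is half the sum of the principal curvatures. This leads to the non-selective $p$-value $\bar\Phi(t-\gamma)$ and the selective $p$-value $\bar\Phi(t-\gamma)/\bar\Phi(-\gamma)$.

For nonsmooth boundaries, Terada and Shimodaira (2017) use Taylor polynomials in $\sigma^2$ with $k$ terms, expanded at fixed positive scales. Let $z_{H,k}$ be the polynomial of $\psi_{\sigma^2}(H|y)$ evaluated at $\sigma^2=-1$. Let $z_{S,k}$ be that of $\psi_{\sigma^2}(S|y)=-\psi_{\sigma^2}(H|y)$ evaluated at $\sigma^2=0$. Then
$$
p_{\mathrm{AU},k}=\bar\Phi(z_{H,k}),\qquad p_{\mathrm{SI},k}=\frac{\bar\Phi(z_{H,k})}{\bar\Phi(z_{H,k}+z_{S,k})}.
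$$

### 2.3. The proposed method

We also extrapolate to $\sigma^2=-1$, but with a different model.

> **Algorithm 1. Computing finite-sample $p$-values**
>
> 1. Choose $0<\sigma_1<\sigma_2$, and put $s_j=\sqrt{1+\sigma_j^2}$.
> 2. Compute $\psi_{\sigma^2}(H|y)$ for $\sigma_1\le\sigma\le\sigma_2$.
> 3. Fit $\beta_0+\beta_1\sqrt{1+\sigma^2}$ through the two end values. Its value at $\sigma^2=-1$ is
> $$\beta_0=\frac{s_2\psi_{\sigma_1^2}-s_1\psi_{\sigma_2^2}}{s_2-s_1}.$$
> 4. With $z_+=\max(z,0)$, return
> $$z(H|y)=\min\Big\{\beta_0,\ \min_{\sigma_1\le\sigma\le\sigma_2}\psi_{\sigma^2}\Big\},\qquad p_{\mathrm{FS}}(H|y)=\exp(-z_+^2/2).$$

The algorithm uses only whether each replicate lies in $H$. The dimension need not be known.

**Theorem 2.1.** *Let $H\subset\mathbb R^d$ be a region, let $S=H^c$, and let $0<\alpha<1$. The following hold for every $d$ and every $0<\sigma_1<\sigma_2$.*

*(i) If $H$ is star-shaped about $\mu$, then $P(p_{\mathrm{FS}}(H|Y)\le\alpha)\le\alpha$.*

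*(ii) If $H$ is convex or concave, then for every $\mu\in H$,*
$$P(p_{\mathrm{FS}}(H|Y)\le\alpha\mid Y\in S)\le\alpha .$$

*(iii) If $H$ is any cone with vertex $\mu$, then*
$$P(2p_{\mathrm{FS}}(H|Y)\le\alpha\mid Y\in S)\le\alpha .$$

*(iv) If $H=H_1\cup\dots\cup H_N$ with convex regions $H_j$, then for every $\mu\in H$,*
$$P\Big(\max_j p_{\mathrm{FS}}(H_j|Y)\le\alpha\Bigm| Y\in S\Big)\le\alpha .$$

Part (ii) covers the hypothesis that a given tree has the largest expected log-likelihood among the candidates. Parts (iii) and (iv) cover the hypothesis that a cluster is not true. For average linkage, the distance matrices that produce a given sequence of merges form a convex cone. Thus (iv) applies when the merge sequence of each replicate is recorded, and it needs no correction for $N$.

For convex $H$, Lemma 4.5 shows that $z=\beta_0$, so only two bootstrap probabilities are needed. Monte Carlo error is then easy to include. Replace the probability at $\sigma_1$ by an upper binomial confidence limit and the probability at $\sigma_2$ by a lower one, each with error $\varepsilon/2$. The selective error is at most $\alpha+\varepsilon$.

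### 2.4. Preview of the finite-sample theory

A replicate has total variance $1+\sigma^2$ about $\mu$. The bias caused by a smooth boundary is proportional to this variance. The bias at the vertex of a cone is proportional to its square root, which suggests the model in Step 3.

The proof moves each rejected point a distance of at most $\lambda$ along $-\nabla\psi$. Write $\tau=\sigma^2$, and let a dot denote $\partial/\partial\tau$. Star-shapedness implies that the move multiplies the normal density by at least $\exp\{\lambda(\psi-2\tau\dot\psi)-\lambda^2/2\}$. The move may also shrink volume, by an amount that depends on the unobserved Hessian of $\psi$. The main step is to show that the volume factor is at least $\exp(-2\lambda\dot\psi)$. The product of the two factors involves only
$$
z_\tau=\psi_\tau-2(1+\tau)\dot\psi_\tau, \tag{2.1}
$$
which is the intercept of the tangent to $\psi$ as a function of $\sqrt{1+\tau}$.

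## 3. Numerical results

Consider the circular cone
$$
H=\{(u,v)\in\mathbb R^m\times\mathbb R: v\le-c\|u\|/\sqrt m\}
$$
with $\mu=0$ and $Y=(U,V)$. By Lemma 5.1, as $m\to\infty$ the curve $\psi_{\sigma^2}$ tends to $V+c\sqrt{1+\sigma^2}$, and the selection event becomes $V>-c$. The limiting rejection probabilities therefore have closed forms. Table 1 evaluates them, with the Taylor polynomials expanded at $\sigma^2=1$. Here 2BP denotes the $p$-value $2\alpha_1(H|y)$.

**Table 1.** Limiting selective rejection probabilities in percent, at $\alpha=0.05$.

| | $c=0$ | $1$ | $2$ | $3$ | $4$ |
|---|---|---|---|---|---|
| 2BP | 5.0 | 34.8 | 82.6 | 99.0 | 100.0 |
| SI ($k=2$) | 5.0 | 15.0 | 36.8 | 65.7 | 87.4 |
| SI ($k=3$) | 5.0 | 11.7 | 25.7 | 46.5 | 67.9 |
| FS | 1.4 | 0.9 | 0.7 | 0.7 | 0.7 |

The failure of SI does not require extreme bootstrap probabilities: at $c=1$ the median of $\alpha_1(H|Y)$ is about 8%. FS controls the error throughout. It is conservative because its critical value is $2.45$, compared with $1.96$ for the exact selective test of a half-space.

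## 4. Finite-sample theory for star-shaped regions

### 4.1. A determinant inequality for the normalized bootstrap $z$-value

In this subsection $H$ is an arbitrary region. The function $\psi=\psi_\tau(H|y)$ is smooth in $(y,\tau)$, and $\nabla$ acts on $y$. The first lemma collects standard properties. Its gradient bound goes back to Bakry and Ledoux (1996).

**Lemma 4.1.** *We have*
$$
\|\nabla\psi\|\le1,\qquad 2\dot\psi=\Delta\psi+\psi(1-\|\nabla\psi\|^2)/\tau. \tag{4.1}
$$
*Moreover, with $\ell(y)=\sigma h(\psi(y)/\sigma)>\max\{\psi(y),0\}$,*
$$
\psi(y')\le\psi(y)+\nabla\psi(y)\cdot(y'-y)+\frac{\|y'-y\|^2}{2\ell(y)}\quad\text{for all }y,y'. \tag{4.2}
$$

*Proof.* Replacing $H$ by $(H-y)/\sigma$ reduces (4.1) to $y=0$ and $\tau=1$. Differentiating $\alpha_1=\bar\Phi(\psi)$ there gives
$$
E[Z1_H(Z)]=-\phi(\psi)\nabla\psi,\qquad E[(ZZ^\top-I)1_H(Z)]=\phi(\psi)(\psi\nabla\psi\nabla\psi^\top-\nabla^2\psi). \tag{4.3}
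$$
Among sets of probability $\bar\Phi(\psi)$, a half-space maximizes $\|E[Z1_H(Z)]\|$, with value $\phi(\psi)$. This proves the gradient bound. The identity in (4.1) is the heat equation $2\dot\alpha=\Delta\alpha$ written in terms of $\psi$.

For (4.2), the function $-\tau\log\alpha_\tau(H|y)-\|y\|^2/2$ is concave in $y$, because the logarithm of a Laplace transform is convex. Also $-\tau\log\alpha_\tau=L(\psi)$, where $L(x)=-\tau\log\bar\Phi(x/\sigma)$ is convex and $L'(\psi)=\ell$. Hence
$$
\ell(y)\{\psi(y')-\psi(y)\}\le L(\psi(y'))-L(\psi(y))\le\ell(y)\nabla\psi(y)\cdot(y'-y)+\tfrac12\|y'-y\|^2 .\qquad\square
$$

The next lemma bounds the correlation between an event and a quadratic polynomial.

**Lemma 4.2.** *Let $W$ be a polynomial in $Z$ of degree at most two, with $EW=0$. If $P(Z\in H)=\bar\Phi(\psi)$ with $\psi>0$, then*
$$
\frac{\psi}{\phi(\psi)}E[W1_H(Z)]\le\log Ee^W+\frac{\psi^2}2 .
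$$

*Proof.* See Section A.1 (supplementary material). $\square$

**Theorem 4.3.** *For every region, at every $(y,\tau)$ with $\psi>0$, the matrix $I-\psi\nabla^2\psi$ is positive definite and*
$$
\log\det(I-\psi\nabla^2\psi)\ge-2\psi\dot\psi . \tag{4.4}
$$

*Proof.* Both sides are invariant under rescaling, so take $y=0$ and $\tau=1$. Put $b=-\psi\nabla\psi$ and $C=I-\psi\nabla^2\psi$. By (4.2), $\nabla^2\psi\preceq I/\ell$, so $C$ is positive definite.

Let $X\sim N_d(b,C)$. By (4.3), every polynomial $q$ of degree at most two satisfies
$$
\frac{\psi}{\phi(\psi)}E[\{q(Z)-Eq(Z)\}1_H(Z)]=Eq(X)-Eq(Z).
$$
Take $q$ to be the logarithm of the density ratio of $X$ to $Z$, and apply Lemma 4.2 to $W=q(Z)-Eq(Z)$. Since $\log Ee^W=-Eq(Z)$, we obtain $Eq(X)\le\psi^2/2$.

The quantity $Eq(X)$ is the Kullback–Leibler divergence between two normal laws. Therefore
$$
\psi^2\ge\|b\|^2+\operatorname{tr}(C-I)-\log\det C=\psi^2\|\nabla\psi\|^2-\psi\Delta\psi-\log\det C .
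$$
By (4.1), this is (4.4). $\square$

Half-spaces give equality in (4.4). Hessians of probit transforms also appear in the stability theory of Gaussian isoperimetry (Mossel and Neeman, 2015; Eldan, 2015). Here the exact constant matters, because it determines the extrapolation in Algorithm 1.

### 4.2. An exponential inequality

For $\lambda>0$, write $z=z(H|y)$ and
$$
e_\lambda(y)=\exp(\lambda z-\lambda^2/2)\,1\{z\ge\lambda\}.
$$

**Theorem 4.4.** *Let the region $H$ be star-shaped about $\mu$. Let $A$ and $A'$ be Borel sets such that $A'$ contains every closed ball of radius $\lambda$ centered in $A$. Then*
$$
E[e_\lambda(Y)1_A(Y)]\le\sup_{\sigma_1^2\le\tau\le\sigma_2^2}P(Y\in A',\ \psi_\tau(H|Y)\ge0).
$$

*Proof.* We may assume that $\mu=0$ and $A\subset\{z\ge\lambda\}$. Fix $\tau\in[\sigma_1^2,\sigma_2^2]$, so that $\psi=\psi_\tau\ge\lambda$ on $A$. Define
$$
T(y)=y-\lambda\nabla\psi(y).
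$$
Since $\|\nabla\psi\|\le1$, we have $T(A)\subset A'\cap\{\psi\ge0\}$.

The map $T$ is injective on $A$. Indeed, $T(y)=T(y')$ implies $\nabla\psi(y')-\nabla\psi(y)=(y'-y)/\lambda$. Adding (4.2) to the same inequality with the points exchanged gives
$$
0\le\Big\{\frac1{2\ell(y)}+\frac1{2\ell(y')}-\frac1\lambda\Big\}\|y'-y\|^2 .
$$
The expression in braces is negative on $A$, so $y=y'$.

Next, $\log(1-\theta x)\ge\theta\log(1-x)$ for $x<1$ and $0\le\theta\le1$. Apply this to the eigenvalues of $\psi\nabla^2\psi$ with $\theta=\lambda/\psi$. Theorem 4.3 then gives
$$
\log\det(I-\lambda\nabla^2\psi)\ge-2\lambda\dot\psi .
$$

By star-shapedness, $y+\sigma Z\in H$ implies $r(y+\sigma Z)\in H$ for $0<r\le1$. Thus $r^{-1}\psi_{r^2\tau}(ry)\le\psi_\tau(y)$, with equality at $r=1$. Differentiating at $r=1$ yields
$$
y\cdot\nabla\psi\ge\psi-2\tau\dot\psi .
$$

Let $\phi_d$ be the density of $Z$. The logarithm of $\phi_d(T(y))/\phi_d(y)$ equals $\lambda y\cdot\nabla\psi-\lambda^2\|\nabla\psi\|^2/2$. Combining the last two displays with (2.1), we obtain
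$$
\frac{\phi_d(y-\lambda\nabla\psi)}{\phi_d(y)}\det(I-\lambda\nabla^2\psi)\ge e^{\lambda z_\tau-\lambda^2/2}\qquad\text{whenever }0<\lambda\le\psi(y). \tag{4.5}
$$
The change of variables formula now gives
$$
E[e^{\lambda z_\tau-\lambda^2/2}1_A(Y)]\le P(Y\in T(A))\le P(Y\in A',\ \psi_\tau\ge0). \tag{4.6}
$$

Finally, put $s=\sqrt{1+\tau}$. Then $\partial_s(\psi/s)=-z_\tau/s^2$, and so
$$
\beta_0=\frac{s_1s_2}{s_2-s_1}\int_{s_1}^{s_2}z_{s^2-1}\,\frac{ds}{s^2}.
$$
This is an average of $z_\tau$ under a fixed probability measure. Since $z\le\beta_0$, Jensen's inequality and (4.6) complete the proof. $\square$

### 4.3. Valid $p$-values for selective inference

To condition on selection, we need the moved points to remain in $S$.

**Lemma 4.5.** *Let $H$ be a convex region. Then $\psi_{\sigma^2}(H|y)$ is convex in $y$. It is also convex and nondecreasing in $\sigma$, and it tends to $\eta(H|y)$ as $\sigma\downarrow0$. Moreover,*
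$$z(H|y)=\beta_0\le\eta(H|y).$$

*Proof.* See Section A.2 (supplementary material). $\square$

*Proof of Theorem 2.1.* For $\lambda=\sqrt{2\log(1/\alpha)}$, the event $p_{\mathrm{FS}}\le\alpha$ is the event $z\ge\lambda$, and on it $e_\lambda\ge1/\alpha$. It therefore suffices to bound expectations of $e_\lambda$, which we do for every $\lambda>0$.

(i) Taking $A=A'=\mathbb R^d$ in Theorem 4.4 gives $Ee_\lambda\le1$.

(iii) Let $Z$ be independent of $Y$. Since $S$ is also a cone with vertex $\mu$,
$$
P(Y\in S)=P(Y+\sigma Z\in S)=E\,\Phi(\psi_\tau/\sigma)\ge\tfrac12P(\psi_\tau\ge0).
$$
Theorem 4.4 gives $Ee_\lambda\le2P(Y\in S)$.

(iv) Choose a piece $H_i$ containing $\mu$. It is star-shaped about $\mu$. Let
$$A=\{y:\min_jz(H_j|y)\ge\lambda\}.$$
By Lemma 4.5, every point of $A$ is at distance at least $\lambda$ from every $H_j$. We can therefore take $A'$ to be the complement of $\bigcup_j\operatorname{int}H_j$, which differs from $S$ by a null set. Theorem 4.4, applied to $H_i$, gives $E[e_\lambda1_A]\le P(Y\in S)$.

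(ii) The convex case is (iv) with $N=1$. The concave case is elementary; compare the verification of a winner in Hung and Fithian (2019). Choose a unit vector $\nu$ with $\nu\cdot(x-\mu)\ge0$ for all $x\in S$. By Lemma 4.5 applied to $S$,
$$z(H|y)\le-\psi_{\sigma_1^2}(S|y)\le-\eta(S|y).$$
If $z\ge\lambda$, the open ball of radius $z$ about $y$ thus lies in $S$. It follows that $\nu\cdot(y-\mu)\ge z$. The shift $y\mapsto y-\lambda\nu$ maps $\{z\ge\lambda\}$ into the closure of $S$, and it multiplies the density by at least $e_\lambda(y)$. Hence $Ee_\lambda\le P(Y\in S)$. $\square$

### 4.4. Other selective regions, multiple testing and nonparametric bootstrap

Let $H$ be star-shaped about $\mu$, and let $S$ now be any Borel set of positive volume. Put $t=\operatorname{dist}(y,S^c)$. Apply Theorem 4.4 with $A=\{t>\lambda\}$ and $A'=S$, and integrate over $\lambda$ with a fixed probability density $\pi$. This shows that
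$$
\int_0^{\min(z_+,t)}\frac{\phi(z-\lambda)}{\phi(z)}\,\pi(\lambda)\,d\lambda
$$
has conditional expectation at most one given $Y\in S$. Its reciprocal is a valid selective $p$-value. For convex $S$, Lemma 4.5 allows $t$ to be replaced by its observable lower bound $\{-\psi_{\sigma^2}(S|y)\}_+$.

Return to $S=H^c$, and suppose that at most $K$ hypotheses are ever selected, as happens for the clusters of a dendrogram. Suppose that each hypothesis falls under (ii) or (iv), and use $z=\min_jz(H_j|y)$ in the latter case. The proof above shows that the expectations of $e_\lambda$ over the true nulls sum to at most $K$. Following Wang and Ramdas (2022), find the largest $r$ such that at least $r$ of the values $e_\lambda$ are at least $K/(\alpha r)$, and reject those hypotheses. The false discovery proportion is at most $\alpha/K$ times the sum of the null values. The false discovery rate is therefore at most $\alpha$, under any dependence.

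Part (iii) transfers to ordinary resampling, because semialgebraic sets are asymptotically conical at every point.

**Corollary 4.6.** *Suppose that $\sqrt n(\hat\theta_n-\theta)\to N_d(0,\Sigma)$ in distribution, with $\Sigma$ nonsingular. Suppose also that, whenever $n/n'\to\tau\in[\sigma_1^2,\sigma_2^2]$, the bootstrap law of $\sqrt n(\hat\theta^*_{n'}-\hat\theta_n)$ converges to $N_d(0,\tau\Sigma)$ in probability.*

*Let $\Theta_0$ be a semialgebraic set whose Lebesgue density at $\theta$ lies strictly between $0$ and $1$. Compute $p_{\mathrm{FS}}$ from the bootstrap probabilities of $\Theta_0$ for $\lfloor n/\sigma_2^2\rfloor\le n'\le\lfloor n/\sigma_1^2\rfloor$. Then*
$$
\limsup_{n\to\infty}P(2p_{\mathrm{FS}}\le\alpha\mid\hat\theta_n\notin\Theta_0)\le\alpha .
$$

*Proof.* See Section A.3 (supplementary material). $\square$

The cluster hypotheses of single, complete and average linkage are semialgebraic. The corollary thus applies at parameters where several merges are tied.

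## 5. Asymptotic theory for size and power

### 5.1. A family of convex regions

Let $g$ be convex and nondecreasing on $[0,\infty)$, with $g(0)=0$. The regions
$$
H_m=\{(u,v)\in\mathbb R^m\times\mathbb R: v\le-g(\|u\|/\sqrt m)\}
$$
are convex and contain $\mu=0$. Write $Y=(U,V)$, where $U$ consists of the first $m$ terms of a single standard normal sequence.

**Lemma 5.1.** *Almost surely, as $m\to\infty$,*
$$
\psi_{\sigma^2}(H_m|Y)\to V+g(\sqrt{1+\sigma^2})\quad(\sigma>0),\qquad 1\{Y\notin H_m\}\to1\{V>-g(1)\}.
$$
*If $g$ is linear, all derivatives with respect to $\sigma^2$ converge as well.*

*Proof.* See Section B.1 (supplementary material). $\square$

### 5.2. Size of the approximately unbiased tests

**Theorem 5.2.** *Fix $k\ge1$, the expansion points, and $0<\alpha<1$. The tests $p_{\mathrm{AU},k}\le\alpha$ and $p_{\mathrm{SI},k}\le\alpha$ have size one over convex cones in all dimensions, both unconditionally and conditionally on selection.*

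*Proof.* Take $g(r)=cr$. For $0<x\le1$, every term of the binomial series of $\sqrt{1-x}$ after the first is negative. Each partial sum therefore exceeds $\sqrt{1-x}$. By Lemma 5.1,
$$
z_{H,k}\to V+a_kc,\qquad z_{S,k}\to-V-b_kc,
$$
where $a_k>0$ and $b_k>1$ do not depend on $c$.

Now let $c\to\infty$. The limiting selection probability $\Phi(c)$ tends to one. Both limiting $p$-values tend to zero, because $\bar\Phi(x)/\bar\Phi(x-1)\to0$ as $x\to\infty$. $\square$

Since $\alpha$ is arbitrary, multiplying these $p$-values by a constant does not restore validity.

### 5.3. Optimality of the extrapolation

The next theorem allows any number of scales and any continuous, monotone way of combining them.

**Theorem 5.3.** *Fix $0<\sigma_1<\dots<\sigma_k$ with $k\ge2$, and put $s_j=\sqrt{1+\sigma_j^2}$. Let $F:\mathbb R^k\to[0,1]$ be continuous, with $F(x_1+a,\dots,x_k+a)$ nonincreasing in $a$. Let $x_j=f(s_j)$ for a convex nondecreasing function $f$, and let $\beta_0+\beta_1s$ be the line through $(s_1,x_1)$ and $(s_2,x_2)$.*

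*If $F(\psi_{\sigma_1^2},\dots,\psi_{\sigma_k^2})$ is a valid $p$-value for all convex regions in all dimensions, then*
$$F(x)\ge\bar\Phi(\beta_0).$$
*If it is a valid selective $p$-value for all of them, then*
$$F(x)\ge\min\{1,\ \bar\Phi(\beta_0)/\bar\Phi(-\beta_1)\}.$$

*Proof.* Let $g$ be the piecewise linear function through $(0,0)$ and the points $(s_j,x_j-\beta_0)$, continued linearly beyond $s_k$. It equals $\beta_1s$ on $[0,s_2]$. It is therefore convex and nondecreasing, and $g(1)=\beta_1$.

By Lemma 5.1, the observed vector converges to $(x_j+V-\beta_0)_{j\le k}$. Suppose that $F(x)<\alpha$. By continuity and monotonicity, the test eventually rejects on $\{V\ge\beta_0\}$. Fatou's lemma gives $\alpha\ge P(V\ge\beta_0)$ in the first case, and $\alpha\ge P(V\ge\beta_0\mid V>-\beta_1)$ in the second. Letting $\alpha\downarrow F(x)$ proves both claims. $\square$

On these curves Algorithm 1 gives $z=\beta_0$. For $z\ge0$, $p_{\mathrm{FS}}$ therefore exceeds any valid competitor of this form by a factor of at most
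$$
e^{-z^2/2}/\bar\Phi(z)\le\sqrt{2\pi}\,(1+z).
$$

The curves include the smooth scaling law $t+\gamma\sigma^2$ with $\gamma\ge0$, for which
$$
\beta_0=t-(1+s_1s_2)\gamma,\qquad\beta_1=(s_1+s_2)\gamma .
$$
A valid test must thus subtract more than twice the curvature term that the approximately unbiased test subtracts. For $t>0$, the logarithm of the selective bound exceeds that of $\bar\Phi(t-\gamma)/\bar\Phi(-\gamma)$ by
$$
\gamma\{s_1s_2h(t)-(s_1+s_2-1)h(0)\}+O(\gamma^2),
$$
and the coefficient of $\gamma$ is positive. No such $F$ can both control size over convex regions and agree with the second-order formulas of Section 2.2.

### 5.4. Power

The new test has the same exponential rate against fixed alternatives as the likelihood ratio test. When the observed curve is nearly flat, the normal critical value can also be recovered.

**Proposition 5.4.** *(a) Let $\Theta_0\subset\mathbb R^d$ be a region contained in the closure of its interior, and let $\theta$ be at distance $r>0$ from it. If $H=\sqrt n\,\Theta_0$ and $\mu=\sqrt n\,\theta$, then $-n^{-1}\log p_{\mathrm{FS}}\to r^2/2$ in probability.*

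*(b) Let $H$ be a convex region, and let $a>0$ and $\delta\ge0$. Put $D=(\psi_{\sigma_2^2}-\psi_{\sigma_1^2})/(\sigma_2-\sigma_1)$ and*
$$R=\{y:\ \psi_{\sigma_1^2}\ge a+\delta,\ \ (\sigma_1+\sigma_1^{-1})D\le\delta\}.$$
*Then $P(Y\in R\mid Y\in S)\le2\bar\Phi(a)(1+\delta/a)$ for every $\mu\in H$.*

*Proof.* See Section B.2 (supplementary material). $\square$

Rejecting on $R\cup\{p_{\mathrm{FS}}\le\varepsilon\}$ adds at most $\varepsilon$ to the bound in (b). In the smooth large-sample setting, $D=O_p(n^{-1/2})$. Take $\delta=\varepsilon=n^{-1/4}$ and, for large $n$, choose $a$ so that the total bound is $\alpha$. The resulting test is valid for every convex region, and on smooth regions it agrees with the SI test to first order.

## 6. Concluding remarks

The $p$-value uses the bound $e^{-z^2/2}$ in place of a normal tail probability. Theorem 5.3 shows that the centering and the exponent cannot be improved on the curves considered there. We have not determined whether $2\bar\Phi(z_+)$ is valid for all convex regions. Proposition 5.4(b) gives only a version for nearly flat curves.

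For a general nonconvex region, the guarantee based on membership in $H$ alone holds at the points about which $H$ is star-shaped, and Corollary 4.6 is pointwise in $\theta$. Some such restriction is necessary. Adding a tiny distant ball to a half-space creates new null points, while it changes the bootstrap probabilities at fixed scales arbitrarily little. Theorem 2.1(iv) is uniform because it examines each piece. It requires the probability of every piece, however, and these may be too small to estimate by simple counting.

The finite-sample results assume normal data with known covariance. Outside this model we have only the first-order statement of Corollary 4.6. An analogue of (4.4) for exponential families would be a natural next step.

# Supplementary Material

## A. Proofs for the finite-sample theory

### A.1. Proof of Lemma 4.2

We write $E(W-x)_+$ as an integral along the path of steepest descent, and compare the integrand with that of a normal variable. The path is classical (Daniels, 1954). For cumulant generating functions of the present form, it is the curve called the spine by Kwaśnicki (2019).

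**Step 1: reduction.** Adding an independent term $\epsilon Z_0$ to $W$ leaves the left side of the lemma unchanged and adds $\epsilon^2/2$ to the right side. It therefore suffices, after a rotation, to consider
$$
W=\epsilon Z_0+\sum_j\{a_j(Z_j^2-1)/2+b_jZ_j\},\qquad\epsilon>0 .
$$
Its cumulant generating function is
$$
K(w)=\frac{\epsilon^2w^2}2+\frac12\sum_j\Big\{-\log(1-a_jw)-a_jw+\frac{b_j^2w^2}{1-a_jw}\Big\}=w^2\int\frac{\rho(da)}{1-aw}.
$$
Here $\rho$ is the sum of an atom $\epsilon^2/2$ at $0$, atoms $b_j^2/2$ at the points $a_j$, and, for each $j$, the density $|a|/2$ on the interval between $0$ and $a_j$. Its support is an interval $[a_-,a_+]$ containing $0$, and
$$
\int\frac{\rho(da)}{(\zeta-a)^2}=\infty\qquad\text{for every }\zeta\in[a_-,a_+]. \tag{A.1}
$$

The function $K$ is strictly convex on $[0,1/a_+)$, where $1/0=\infty$, and $K'$ increases there from $0$ to $\infty$. Its Legendre transform is finite and increases continuously from $0$ to $\infty$ on $[0,\infty)$. Choose $x>0$ such that
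$$
\sup_{w\ge0}\{wx-K(w)\}=v_0:=\psi^2/2,
$$
and let $w_0\in(0,1/a_+)$ be the maximizer. We shall prove that
$$
E(W-x)_+\le\frac x\psi\{\phi(\psi)-\psi\bar\Phi(\psi)\}. \tag{A.2}
$$
This implies
$$
E[W1_H(Z)]\le x\bar\Phi(\psi)+E(W-x)_+\le x\phi(\psi)/\psi .
$$
Since $x\le K(1)+\psi^2/2$ by the choice of $x$, the lemma follows.

**Step 2: the path.** Put $G(w)=K(w)-wx$. It is analytic in the upper half-plane and near $w_0$. We have $G(w_0)=-v_0$, $G'(w_0)=0$ and $G''(w_0)>0$. Hence there is an arc $w(v)$, smooth in $\sqrt{v-v_0}$, which leaves $w_0$ into the upper half-plane and satisfies $G(w(v))=-v$.

Write $\zeta=1/w=\xi-i\omega$ with $\omega>0$. The equation $G(w)=-v$ becomes
$$
F_v(\zeta):=v\zeta+\int\frac{\rho(da)}{\zeta-a}=x. \tag{A.3}
$$
Its imaginary part gives
$$
\int\frac{\rho(da)}{|\zeta-a|^2}=v. \tag{A.4}
$$
At any nonreal solution,
$$
\operatorname{Re}F_v'(\zeta)=v-\operatorname{Re}\int(\zeta-a)^{-2}\rho(da)>0
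$$
by (A.4). The implicit function theorem therefore continues the arc, within the upper half-plane, to a maximal interval $(v_0,v_*)$.

Suppose that $v_*<\infty$. By (A.4), $\zeta(v)$ is bounded, so it has a limit point $\zeta_*$ as $v\uparrow v_*$. A nonreal limit point would allow further continuation, so $\zeta_*$ is real. Fatou's lemma, (A.4) and (A.1) show that $\zeta_*\notin[a_-,a_+]$. Passing to the limit in (A.3) and (A.4), we get
$$F_{v_*}(\zeta_*)=x,\qquad F_{v_*}'(\zeta_*)=0 .$$
Since $F_{v_*}<0$ to the left of $a_-$, we have $\zeta_*>a_+$. The identity $G(w)+v=w\{F_v(1/w)-x\}$ now shows that $1/\zeta_*$ is a critical point of $G$ in $(0,1/a_+)$. Thus $1/\zeta_*=w_0$ and $v_*=v_0$, a contradiction. The arc exists for all $v>v_0$.

By (A.3), (A.4) and the Cauchy–Schwarz inequality, $v|\zeta|\le x+\sqrt{v\rho(\mathbb R)}$. Hence $|w(v)|\to\infty$ as $v\to\infty$. In the upper half-plane, $G(w)=\rho(\{0\})w^2+O(|w|)$ as $|w|\to\infty$. Since $G(w(v))<0$, it follows that $\arg w(v)\to\pi/2$.

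Laplace inversion and conjugate symmetry give
$$
E(W-x)_+=\frac1{2\pi i}\int_{w_0-i\infty}^{w_0+i\infty}\frac{e^{G(w)}}{w^2}\,dw=\frac1\pi\operatorname{Im}\int_{w_0}^{w_0+i\infty}\frac{e^{G(w)}}{w^2}\,dw .
$$
For large $v$, we have $\operatorname{Re}G\le0$ on the horizontal segment joining $w(v)$ to the line of integration. The integral over this segment is thus $O(1/|w(v)|)$. By Cauchy's theorem, we may integrate along the arc instead. There $\operatorname{Im}(w^{-2}dw)=d\omega$ and $\omega(v_0)=0$, so integration by parts yields
$$
E(W-x)_+=\frac1\pi\int_{v_0}^\infty e^{-v}\omega(v)\,dv. \tag{A.5}
$$

**Step 3: comparison.** Fix $v>v_0$. By (A.4),
$$Q(da)=\frac{\rho(da)}{v|\zeta-a|^2}$$
is a probability measure. Let $\bar a$ be its mean. The real part of (A.3) gives $X:=x/v=2\xi-\bar a$.

Put $\zeta_0=1/w_0>a_+$ and $c=\zeta_0-\xi$. Since $F_{v_0}(\zeta_0)=x$,
$$
\frac{v_0\zeta_0}v=\int\Big\{2\xi-a-\frac{(\xi-a)^2+\omega^2}{\zeta_0-a}\Big\}Q(da)=\zeta_0-(c^2+\omega^2)\int\frac{Q(da)}{\zeta_0-a}.
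$$
The positive numbers $\zeta_0$ and $\zeta_0-\bar a$ have sum $X+2c$. Applying Jensen's inequality, the inequality of arithmetic and geometric means, and the Cauchy–Schwarz inequality in turn, we obtain
$$
1-\frac{v_0}v\ge\frac{c^2+\omega^2}{\zeta_0(\zeta_0-\bar a)}\ge\frac{4(c^2+\omega^2)}{(X+2c)^2}\ge\frac{4\omega^2}{X^2+4\omega^2}.
$$
Equivalently,
$$
\omega(v)\le\frac x{2v}\sqrt{\frac v{v_0}-1}. \tag{A.6}
$$

Now take $W_0\sim N(0,x^2/\psi^2)$. It has the same values of $x$ and $v_0$, and (A.3) becomes $v\zeta^2-x\zeta+x^2/(4v_0)=0$. Thus (A.6) is an equality for $W_0$. Applying (A.5) to both variables gives $E(W-x)_+\le E(W_0-x)_+$, which is (A.2). $\square$

As $\psi\downarrow0$, (A.2) reduces to $E|W|\le\sqrt{2/\pi}\,(EW^2)^{1/2}$. For homogeneous chaoses, a sharp comparison of this kind is given in the preprint arXiv:2612.29892.

### A.2. Proof of Lemma 4.5

Ehrhard's (1983) inequality states that, for convex sets $A,B$ and $0\le\theta\le1$,
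$$
\Phi^{-1}(P(Z\in\theta A+(1-\theta)B))\ge\theta\,\Phi^{-1}(P(Z\in A))+(1-\theta)\,\Phi^{-1}(P(Z\in B)).
$$
Applied to translates of $H/\sigma$, it gives convexity of $\psi$ in $y$. Applied to dilates of $H-y$, it shows that $f(r)=\bar\Phi^{-1}(P(Z\in r(H-y)))$ is convex for $r>0$. Hence $\psi_{\sigma^2}=\sigma f(1/\sigma)$ is convex in $\sigma$.

Write $\eta=\eta(H|y)$. The supporting half-space at a nearest boundary point contains $H$, so $\psi_{\sigma^2}\ge\eta$. For the reverse inequality as $\sigma\downarrow0$, there are two cases.

- If $\eta\ge0$, then for every $\varepsilon>0$ the part of $H$ within distance $\eta+\varepsilon$ of $y$ has positive volume. Thus $\alpha_{\sigma^2}\ge c_\varepsilon\exp\{-(\eta+\varepsilon)^2/(2\sigma^2)\}$ for $\sigma\le1$, with $c_\varepsilon>0$.
- If $\eta<0$, then $1-\alpha_{\sigma^2}\le P(\|Z\|\ge|\eta|/\sigma)$.

Both $\log\bar\Phi(r)$ and $\log P(\|Z\|\ge r)$ are asymptotic to $-r^2/2$. In either case, therefore, $\psi_{\sigma^2}\to\eta$.

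A convex function of $\sigma$ that approaches its infimum at $0$ is nondecreasing. So $\delta:=\psi_{\sigma_2^2}-\psi_{\sigma_1^2}\ge0$, which gives $\beta_0\le\psi_{\sigma_1^2}$ and $z=\beta_0$. By convexity and $s_2/s_1\le\sigma_2/\sigma_1$,
$$
\eta\ge\psi_{\sigma_1^2}-\frac{\sigma_1\delta}{\sigma_2-\sigma_1}\ge\psi_{\sigma_1^2}-\frac{s_1\delta}{s_2-s_1}=\beta_0 .\qquad\square
$$

### A.3. Proof of Corollary 4.6

After an affine transformation, assume that $\theta=0$ and $\Sigma=I$. The semialgebraic set
$$M=\{(\varepsilon,x):\varepsilon>0,\ \varepsilon x\in\partial\Theta_0\}$$
has dimension at most $d$. For a nonempty semialgebraic set, $\dim(\overline M\setminus M)<\dim M$ (Bochnak, Coste and Roy, 1998, Section 2.8). Hence $N=\{x:(0,x)\in\overline M\}$ is a null set.

For $x\notin N$ and small $\delta$, the connected set $\{\varepsilon x':0<\varepsilon<\delta,\ \|x'-x\|<\delta\}$ avoids $\partial\Theta_0$. The indicator of $\Theta_0$ is constant on it. Let $C$ be the set of $x\notin N$ for which this constant is one. Then $C$ is a cone, and
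$$
1_{\Theta_0}(x_n/\sqrt n)\to1_C(x)\qquad\text{whenever }x_n\to x\notin N .
$$
By the density assumption, $C$ is a region.

Fix a finite grid of scales containing both endpoints. By Skorokhod's representation, we may assume that $\sqrt n\,\hat\theta_n\to Y$ almost surely, and that the bootstrap laws at these scales converge almost surely. The limiting normal laws give no mass to $N$. The extended continuous mapping theorem then shows that the bootstrap probabilities converge to $\alpha_\tau(C|Y)$, and that the selection indicator converges to $1\{Y\notin C\}$.

Restricting the minimum in Step 4 of Algorithm 1 to the grid can only increase $z$. Let $z_n$ be the statistic from the sample, and let $z_{\mathrm{grid}}$ be the restricted statistic for $C$. The portmanteau theorem gives
$$
\limsup_nP(z_n\ge\lambda)\le P(z_{\mathrm{grid}}\ge\lambda).
$$
Along nested grids that become dense, the right side decreases to $P(z(C|Y)\ge\lambda)$. By the proof of Theorem 2.1(iii), this is at most $2e^{-\lambda^2/2}P(Y\notin C)$. Since $P(\hat\theta_n\notin\Theta_0)\to P(Y\notin C)>0$, taking $2e^{-\lambda^2/2}=\alpha$ completes the proof. $\square$

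## B. Proofs for the theory of size and power

### B.1. Proof of Lemma 5.1

Condition on a realization with $\|U\|^2/m\to1$. The statement about selection is immediate. With $Z\sim N_m(0,I)$,
$$
\alpha_{\sigma^2}(H_m|Y)=E\,\bar\Phi\Big(\frac{V+g(R_\sigma)}\sigma\Big),\qquad R_\sigma^2=\frac{\|U\|^2}m+2\sigma\frac{U\cdot Z}m+\sigma^2\frac{\|Z\|^2}m .
$$
The three coefficients converge to $1$, $0$ and $1$ in every $L^q$. Thus $R_\sigma\to\sqrt{1+\sigma^2}$ in probability, and bounded convergence gives the limit of $\psi_{\sigma^2}$.

Suppose that $g$ is linear. The derivatives of $R_\sigma$ in $\sigma$ are polynomials in $\sigma$, the three coefficients and $1/R_\sigma$. Projecting orthogonally to $U$ gives $R_\sigma\ge\sigma\chi_{m-1}/\sqrt m$. The negative moments of this lower bound, of any fixed order, are bounded for large $m$. Each derivative of the integrand is therefore dominated, locally uniformly in $\sigma$, by a sequence bounded in $L^2$. We may differentiate under the expectation and pass to the limit. The chain rule gives convergence of the derivatives of $\psi_{\sigma^2}$. $\square$

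### B.2. Proof of Proposition 5.4

(a) We have
$$\alpha_{\sigma^2}(H|Y)\le P(\sigma\|Z\|\ge\sqrt n\,r-\|Y-\mu\|\mid Y).$$
For every $\varepsilon>0$, the set $\Theta_0$ contains a ball lying within distance $r+\varepsilon$ of $\theta$. Integrating the normal density over the dilate of this ball gives a matching lower bound on the exponential scale. Hence $-2\sigma^2n^{-1}\log\alpha_{\sigma^2}\to r^2$ in probability, uniformly on $[\sigma_1,\sigma_2]$. It follows that $\psi_{\sigma^2}/\sqrt n\to r$ uniformly, and so $z/\sqrt n\to r$.

(b) Take $\mu=0$ and $\tau=\sigma_1^2$. Write $\psi=\psi_\tau$, $w=\psi-\delta$ and $q=2\bar\Phi(a)$. Lemma 4.5 gives
$$0\le\partial_\sigma\psi\le D,\qquad\eta\ge\psi-\sigma_1D,\qquad\nabla^2\psi\succeq0 .$$
Together with (4.1), these show that on $R$,
$$
z_\tau\ge w\ge a,\qquad\eta\ge w,\qquad\|\nabla\psi\|^2\ge1-\frac\delta\psi\ge\frac a{a+\delta}.
$$

For $w\ge a$, define $\lambda(w)>0$ by $\bar\Phi(w-\lambda)=\bar\Phi(w)/q$. Then $\lambda(a)=a$ and
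$$
1-\lambda'(w)=\frac{\phi(w)}{q\,\phi(w-\lambda)}=\frac{h(w)}{h(w-\lambda)}\ge1 .
$$
Thus $\lambda$ is nonincreasing and at most $a$. Define
$$T(y)=y-\lambda(w(y))\nabla\psi(y).$$
Since $\lambda\le\eta$ on $R$, the set $T(R)$ avoids the interior of $H$.

Let $\Lambda$ be an antiderivative of $\lambda$, so that $T(y)=y-\nabla(\Lambda\circ w)(y)$. The function $\Lambda$ is concave, and $\lambda<\ell$. By (4.2), for distinct $y,y'\in R$,
$$
\Lambda(w(y'))-\Lambda(w(y))<\nabla(\Lambda\circ w)(y)\cdot(y'-y)+\tfrac12\|y'-y\|^2 .
$$
Adding the same inequality with the points exchanged gives $(T(y')-T(y))\cdot(y'-y)>0$. Hence $T$ is injective on $R$.

Since $0\preceq\lambda\nabla^2\psi\prec I$, the Jacobian of $T$ satisfies
$$
\begin{aligned}
\det\nabla T&=\det(I-\lambda\nabla^2\psi)\,\{1-\lambda'\,\nabla\psi^\top(I-\lambda\nabla^2\psi)^{-1}\nabla\psi\}\\
&\ge\det(I-\lambda\nabla^2\psi)\,(1-\lambda')\|\nabla\psi\|^2 .
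\end{aligned}
$$
By (4.5), on $R$,
$$
\frac{\phi_d(T(y))}{\phi_d(y)}\det\nabla T\ge\frac{\phi(w-\lambda)}{\phi(w)}(1-\lambda')\frac a{a+\delta}=\frac a{q(a+\delta)} .
$$
The change of variables formula gives $P(Y\in R)\le q(1+\delta/a)P(Y\in S)$. $\square$
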